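\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{\mathcal X}
\newcommand{\hh}{\mathfrak h}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}

\title{Prescribing the maximum set and the number of solutions\\
in the scalar curvature problem}
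\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the finite-energy solutions of
\[
 -\Delta u=K(y)u^{2^*-1},\quad u>0\quad\text{in }\R^N,\qquad N\geq3.
\]
Given a compact submanifold $M\subset\R^N$, a real number $m\geq N-2$ and an
integer $k\geq0$, we construct a positive $K$ with maximum set $M$ and flatness
order $m$ along $M$ for which there are exactly $k$ solutions. Every nonempty
compact set is also the maximum set of a smooth positive $K$ with exactly $k$
solutions. Hence a conjecture of Wei and Yan fails for every compact manifold in
every dimension, and its hypothesis does not imply even the existence of one
solution. For $m=N-2$ the exact count is obtained when the leading coefficient
of $K$ at $M$ is below an explicit threshold. If $M$ is real analytic, we obtain
a finite solution set for every value of this coefficient. These results
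strengthen a theorem of Ji and Pu.
\end{abstract}

\section{Introduction}

This paper concerns the number of solutions of
\begin{equation}\label{eq:main}
 \begin{cases}
 -\Delta u=K(y)u^{2^*-1}\quad\text{in }\R^N,\\
 u>0,\quad u\in D^{1,2}(\R^N),
 \end{cases}
\end{equation}
where $N\geq3$, $2^*=\frac{2N}{N-2}$, and $K$ is positive and bounded. Under
stereographic projection, solutions correspond to conformal metrics on $\Sph^N$
with scalar curvature $\frac{4(N-1)}{N-2}K$. A solution is called
\emph{non-degenerate} if the linearized equation has no nonzero solution in
$D^{1,2}(\R^N)$.

For the existence and compactness theory of \eqref{eq:main} we refer to
\cite{AAP,BC,CY,CL98,CL01,Li95,Li96,SZ}. Wei and Yan \cite{WY} found infinitely
many solutions when $N\geq5$, $K$ is radial, and
\begin{equation}\label{eq:wy}
 K(r)=K(r_0)-c_0|r-r_0|^m+O(|r-r_0|^{m+\theta}),\qquad r_0,c_0,\theta>0,
\end{equation}
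with $2\leq m<N-2$. They expected that only the shape of the maximum set
matters.

\begin{conjecture}[Wei--Yan]
If the maximum points of $K$ form a smooth $l$-dimensional manifold without
boundary, $1\leq l\leq N-1$, then \eqref{eq:main} has infinitely many solutions.
\end{conjecture}

Peng, Wang and Wei \cite{PWW} weakened the symmetry assumption of \cite{WY}.
Li, Wei and Yang \cite{LWY} treated non-radial $K$ with a radial leading term as
in \eqref{eq:wy}, again with $m<N-2$, under further conditions on $m$, $\theta$
and $N$.

Recently, Ji and Pu \cite{JP} disproved Conjecture~A. For $N\geq4$, $m=N-2$ and
sufficiently small $c_0>0$, they constructed $K\in C^2(\R^N)$ with maximum set
$\{|y|=1\}$ and
\[
 K(y)=2-c_0\bigl||y|-1\bigr|^m+O\bigl(\bigl||y|-1\bigr|^{m+1}\bigr),
\]
for which \eqref{eq:main} has finitely many solutions. They note that their
argument also covers $N=3$, $m=2$. Their theorem concerns the round hypersphere,
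and it does not determine the number of solutions.

Positive coefficients without solutions, beyond those detected directly by the
Kazdan--Warner identity, were constructed by Bianchi \cite{Bianchi}, Han and Li
\cite{HL}, Malchiodi and Mayer \cite{MM}, and Guo, Luo and Ma \cite{GLM}. These
constructions do not prescribe a manifold of maxima. \textbf{We show that, for
every $N\geq3$, one can prescribe simultaneously the compact manifold of maxima,
any flatness order $m\geq N-2$, and the exact number of solutions, including
zero.}

Throughout, $M\subset\R^N$ is a nonempty compact smooth submanifold without
boundary, of dimension $l$ with $1\leq l\leq N-1$. It need not be connected.
Put $d(y)=\dist(y,M)$ and
\begin{equation}\label{eq:kappa}
 \kappa=\frac{N-2}{4(N-1)}\,\frac1{|\Sph^{N-1}|}\int_{\Sph^{N-1}}
 (\theta_{l+1}^2+\dots+\theta_N^2)^{(N-2)/2}\dd\theta.
\end{equation}

\begin{theorem}\label{thm:main}
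Let $N\geq3$, let $m\geq N-2$ and $c_0>0$ be real numbers, and let $k\geq0$ be an
integer. If $m=N-2$, suppose that
\begin{equation}\label{eq:threshold}
 \kappa c_0(\diam M)^{N-2}<1.
\end{equation}
Then there is a positive function $K$, smooth outside $M$ and constant outside a
ball, with
\begin{equation}\label{eq:maxset}
 \max_{\R^N}K=2,\qquad\{K=2\}=M,
\end{equation}
and $K=2-c_0d^m$ near $M$, such that \eqref{eq:main} has exactly $k$ solutions.
All of them are non-degenerate, and $\|K-2\|_{L^\infty}$ can be made arbitrarily
small.
\end{theorem}

Here $K\in C^2$ if $m\geq2$, and $K\in C^\infty$ if $m$ is an even integer. When
the flatness order is not prescribed, the maximum set needs no regularity.

\begin{theorem}\label{thm:compact}
Let $N\geq3$, let $E\subset\R^N$ be any nonempty compact set, and let $k\geq0$ be
an integer. Then there is a positive $K\in C^\infty(\R^N)$, constant outside a
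ball and with maximum set $E$, such that \eqref{eq:main} has exactly $k$
solutions, all non-degenerate. For any given $s$, one can take $K$ arbitrarily
close to $2$ in $C^s$.
\end{theorem}

Our last result removes the smallness of $c_0$ from the finiteness theorem of
\cite{JP}.

\begin{theorem}\label{thm:large}
Let $N\geq3$ and suppose that $M$ is real analytic. Then for every $c_0>0$ there
is a positive function $K$, smooth outside $M$ and constant outside a ball,
satisfying \eqref{eq:maxset} and
\[
 K=2-c_0d^{N-2}+O(d^{N-1})\quad\text{as }d\to0,
\]
such that \eqref{eq:main} has finitely many solutions, all non-degenerate. The
function $K$ is $C^2$ if $N\geq4$ and Lipschitz if $N=3$. If $M$ is only smooth,
the same conclusion holds for almost every $c_0>0$.
\end{theorem}

\begin{remark}\label{rem:radial}
For $M=\{|y|=1\}$ and $k=0$, the function in Theorem~\ref{thm:main} can be taken
radial. Thus for every $m\geq N-2$ there is a radial $K$ satisfying \eqref{eq:wy}
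for which \eqref{eq:main} has no solution, radial or not. The upper bound on $m$
in the theorem of Wei and Yan is therefore sharp within the radial class.
\end{remark}

\begin{remark}
For $M=\{|y|=1\}$, condition \eqref{eq:threshold} reads $c_0<8$ if $N=3$ and
$c_0<6$ if $N=4$. At equality, two bubbles at the ends of a diameter of $M$
balance to leading order. This is the analogue of the two-point condition of Li
\cite{Li96}; see also \cite{LNW}. When $m=N-2$ and \eqref{eq:threshold} fails,
we do not know whether every value of $k$ occurs, and we prove only
Theorem~\ref{thm:large}.
\end{remark}

The coefficients in Theorems~\ref{thm:main} and~\ref{thm:compact} have the form
\[
 K=2(1+\varepsilon F-f_\varepsilon).
\]
Here $f_\varepsilon\geq0$ is much smaller than $\varepsilon$ and produces the
maximum set, while $F\leq0$ is a sum of $k+1$ radial wells placed away from that
set. There are three steps. First, we show that a sequence of solutions can blow
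up at no more than one point. Second, we exclude that point by the
Kazdan--Warner identity. For a bubble of width $\mu$ outside the wells, the wells
contribute a term of size $\varepsilon\mu^N$ with a fixed sign, which
$f_\varepsilon$ cannot cancel. The role of such nonlocal terms at very flat
critical points is known from Chen and Lin \cite{CL01}. Third, the reduction of
Chang and Yang \cite{CY} and of Ambrosetti, Garcia Azorero and Peral \cite{AAP}
identifies the solutions with the critical points of a function of $N+1$
variables. We show that each well after the first adds exactly one critical
point.

In Theorem~\ref{thm:large} several bubbles may interact. We exclude them by
combining the next-order term of $K$ with the \L ojasiewicz inequality. For
axisymmetric two-bubble solutions, the effect of next-order terms on compactness
was studied by Li, Nguyen and Wang \cite{LNW}. The passage from compactness to
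finiteness follows \cite{JP}.

Section~2 collects the basic identities and a flatness estimate. Section~3
contains the blow-up analysis. Theorems~\ref{thm:main} and~\ref{thm:compact} are
proved in Section~4, and Theorem~\ref{thm:large} in Section~5.

\section{Preliminaries}

Put $n=\frac{N-2}2$, $p=2^*-1$ and $\omega=|\Sph^{N-1}|$, so that $2^*n=N$ and
$pn=n+2$. We write $B_r(x)$ for open balls and $B_r=B_r(0)$. The letters $c,C$
denote positive constants that do not depend on the index of a sequence. After
writing $K=2Q$ and multiplying $u$ by a constant, \eqref{eq:main} becomes
\begin{equation}\label{eq:Q}
 -\Delta u=N(N-2)Qu^p,\qquad u>0,\qquad u\in D^{1,2}(\R^N).
\end{equation}
For $\xi=(x,\mu)\in\R^{N+1}_+=\R^N\times(0,\infty)$ let
\[
 U_\xi(y)=\Bigl(\frac{\mu}{\mu^2+|y-x|^2}\Bigr)^n,\qquad U=U_{(0,1)}.
\]
Then $\int U^p=\omega/N$. We use three classical facts.
\begin{enumerate}
\item[(F1)] The positive $C^2$ solutions of $-\Delta u=N(N-2)u^p$ in $\R^N$ are
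the functions $U_\xi$ \cite{CGS}.
\item[(F2)] A positive solution of this equation in $B_{3r}$ satisfies Schoen's
inequality $\sup_{B_r}u\cdot\inf_{B_{2r}}u\leq C(N)r^{2-N}$; see \cite{LZ}.
\item[(F3)] The solutions in $D^{1,2}(\R^N)$ of
$-\Delta\phi=N(N+2)U_\xi^{p-1}\phi$ are the linear combinations of the
$\partial_{\xi_j}U_\xi$, $1\leq j\leq N+1$ \cite{BE}.
\end{enumerate}
Fact (F3) extends to bounded solutions. Such a solution is a constant plus the
Newtonian potential of the right-hand side. Integration against
$U_\xi^{p-1}\partial_\mu U_\xi$ shows that the constant is zero, and iteration
gives $\phi=O(|y|^{2-N})$. In particular, for $U_\xi=U$, a bounded solution with
$\phi(0)=0$ and $\nabla\phi(0)=0$ vanishes.

Let $\X$ be the space of continuous functions $\phi$ such that $\phi/U$ has a
limit at infinity, with norm $\sup|\phi/U|$. Stereographic projection identifies
$\X$ with $C(\Sph^N)$. Let $\X_+=\{\phi\in\X:\inf\phi/U>0\}$, and set
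\[
 \mathcal Gg(y)=\frac N\omega\int_{\R^N}|y-z|^{2-N}g(z)\dd z,\qquad
 T(u,Q)=u-\mathcal G(Qu^p).
\]
The map $T:\X_+\times L^\infty\to\X$ is smooth, and $D_uT$ is a compact
perturbation of the identity. Let $\frac12\leq Q\leq1$. By regularity on the
sphere \cite{BK} and the maximum principle, the solutions of \eqref{eq:Q} are
exactly the zeros of $T(\cdot,Q)$ in $\X_+$, and a solution is non-degenerate
exactly when $D_uT$ is invertible. The operator $D_uT$ has index zero and is
symmetric in $L^2(Qu^{p-1}\mathrm dy)$. Its range is therefore the orthogonal
complement in $\X$ of its kernel. Moreover,
\begin{equation}\label{eq:pairing}
 \int Qu^{p-1}\phi\,D_QT(u,Q)[g]=-\frac1p\int gu^p\phi
 \qquad\text{for }\phi\in\ker D_uT(u,Q).
\end{equation}

For a solution $u$ and a measurable set $B$, put $u^B=\mathcal G(1_BQu^p)$. Thus
$u=u^B+u^{B^c}$. We need the Pohozaev and Kazdan--Warner identities in the
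following form.

\begin{lemma}\label{lem:poh}
Let $Q$ be Lipschitz, let $u$ solve \eqref{eq:Q}, and let $Y(y)=b+Ay+\lambda y$
with $b\in\R^N$, $A$ skew-symmetric and $\lambda\in\R$. For a ball $B$ with outer
normal $\nu$, and $h=u^{B^c}$,
\begin{equation}\label{eq:poh}
 \int_B(Y\cdot\nabla Q)u^{2^*}
 =-2^*\int_BQu^p(Y\cdot\nabla h+n\lambda h)
 +\int_{\partial B}(Y\cdot\nu)Qu^{2^*}.
\end{equation}
Furthermore,
\begin{equation}\label{eq:kw}
 \int_{\R^N}(Y\cdot\nabla Q)u^{2^*}=0.
\end{equation}
\end{lemma}

\begin{proof}
Integrate
$\operatorname{div}(YQu^{2^*})=(Y\cdot\nabla Q)u^{2^*}
+2^*Qu^p(Y\cdot\nabla u+n\lambda u)$ over $B$, and write $u=u^B+h$ in the last
bracket. The contribution of $u^B$ is an integral over $B\times B$ of
$Qu^p(y)\,Qu^p(z)$ against a multiple of the kernel
$(Y(y)\cdot\nabla_y+n\lambda)|y-z|^{-2n}$. This kernel is antisymmetric, because
$(Y(y)-Y(z))\cdot(y-z)=\lambda|y-z|^2$. This proves \eqref{eq:poh}. Since
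$u=O(|y|^{2-N})$, the same computation on $\R^N$ proves \eqref{eq:kw}.
\end{proof}

The next definition retains the second-order part of Li's condition $(*)_\beta$
\cite{Li95}.

\begin{definition}
Let $B$ be a ball or $\R^N$. Put $[g]_{1,B}=\|\nabla g\|_{L^\infty(B)}$. For
$\beta\geq2$ and $g\in C^{1,1}(B)$, let $[g]_{\beta,B}$ be the infimum of the
numbers $L\geq0$ such that
\[
 |D^2g|\leq L^{1/(\beta-1)}|\nabla g|^{(\beta-2)/(\beta-1)}\quad\text{a.e. in }B.
\]
We omit $B$ when $B=\R^N$.
\end{definition}

We have $[tg]_\beta=|t|[g]_\beta$ and $[g(r\,\cdot)]_\beta=r^\beta[g]_\beta$. For
a sum of functions whose gradients have disjoint supports, $[\,\cdot\,]_\beta$ is
the supremum of the individual values. Also, $[g]_{N-2}$ is bounded in terms of
$[g]_{N+1}$ and $\|\nabla g\|_\infty$.

\begin{lemma}\label{lem:flat}
Let $\beta=1$ or $\beta\geq2$, let $\sigma$ be an absolutely continuous
probability measure on a ball $B$, and let $a\in B$. Then for a.e.\ $y\in B$,
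\[
 |\nabla g(y)|\leq3\Bigl|\int\nabla g\dd\sigma\Bigr|
 +C_\beta[g]_{\beta,B}\Bigl(|y-a|^{\beta-1}
 +\int|z-a|^{\beta-1}\dd\sigma(z)\Bigr).
\]
\end{lemma}

\begin{proof}
The case $\beta=1$ is trivial. Otherwise let $L=[g]_{\beta,B}$. The function
$|\nabla g|^{1/(\beta-1)}$ is Lipschitz with constant $L^{1/(\beta-1)}$. With
$\alpha=|\nabla g(a)|^{1/(\beta-1)}$ and $s=L^{1/(\beta-1)}|y-a|$, Young's
inequality gives
\[
 |\nabla g(y)-\nabla g(a)|\leq s(\alpha+s)^{\beta-2}
 \leq\tfrac12|\nabla g(a)|+CL|y-a|^{\beta-1}.
\]
Integrate against $\sigma$ to bound $|\nabla g(a)|$, and substitute that bound in
the same inequality.
\end{proof}

Finally, we describe the functions used near $M$. Fix $r_0\in(0,\frac14)$ so small
that the nearest-point projection $\pi$ onto $M$ is smooth on $\{d\leq3r_0\}$.
Fix a smooth function $\eta$ with $\eta=1$ on $[0,r_0]$, $0<\eta\leq1$ on
$[0,2r_0)$, and $\eta=0$ on $[2r_0,\infty)$. For $\psi\in C^\infty(0,\infty)$ with
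\begin{equation}\label{eq:psi}
 0<\psi(t)\leq A_0t^{N-3},\qquad|t\psi'(t)|\leq A_0\psi(t)\qquad(0<t\leq1),
\end{equation}
define
\[
 f_\psi(y)=\int_0^{d(y)}\psi(t)\eta(t)^N\dd t.
\]
Outside $M$ we have $|\nabla f_\psi|=\psi(d)\eta(d)^N$ and
$|D^2f_\psi|\leq Cd^{-1}\psi(d)\eta(d)^{N-1}$. Hence
\begin{equation}\label{eq:fpsi}
 \|\nabla f_\psi\|_\infty+[f_\psi]_{N-2}\leq C,\qquad
 [f_\psi]_{N+1,B}\leq C_B\sup_B\psi(d)\quad\text{if }\overline B\cap M=\varnothing.
\end{equation}
These constants depend on $\psi$ only through $A_0$.

\section{A-priori estimates}

In this section $u_i$ solves \eqref{eq:Q} with a coefficient $Q_i$ such that
\begin{equation}\label{eq:hyp}
 \tfrac12\leq Q_i\leq1,\qquad\|\nabla Q_i\|_\infty+[Q_i]_{N-2}\leq C.
\end{equation}
We pass to subsequences freely, and assume that $Q_i\to Q$ locally uniformly.
Condition \eqref{eq:hyp} is preserved by the rescalings $r_i^nu_i(x_i+r_i\,\cdot)$
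with $r_i\leq1$. If $r_i\to0$, the rescaled coefficients satisfy
$[\,\cdot\,]_{N-2}\to0$.

The scheme below is that of Schoen and Li; see \cite{Li95,SZ}. The use of an
ordinary differential inequality for spherical means is as in Chen and Lin
\cite{CL98}. We give proofs because our coefficients are only Lipschitz when
$N=3$ and $m=1$.

\begin{definition}
A point $x$ is a \emph{simple blow-up point} if there are critical points
$x_i\to x$ of $u_i$ such that $\mu_i:=u_i(x_i)^{-1/n}\to0$ and
$u_i\leq CU_{(x_i,\mu_i)}$ in a fixed neighborhood of $x$.
\end{definition}

At such a point, (F1), elliptic estimates and the maximum principle give
\begin{equation}\label{eq:profile}
 v_i(z):=\mu_i^nu_i(x_i+\mu_iz)\to U\bigl(\sqrt{Q(x)}\,z\bigr)
 \ \text{ in }C^2_{\rm loc},\qquad
 u_i\geq cU_{(x_i,\mu_i)}\ \text{ in }\R^N.
\end{equation}
Let $B=B_r(x)$ be a small ball. The moment $\int_B|y-x_i|^su_i^{2^*}$ is
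$O(\mu_i^s)$ for $0\leq s<N$, and is at most $Cr\mu_i^N$ for $s=N+1$. Apply
Lemma~\ref{lem:flat} to the normalized measure $u_i^{2^*}\mathrm dy$ on $B$,
multiply by $|y-x_i|$, and use H\"older's inequality. For large $i$ we get
\begin{equation}\label{eq:moment}
 \int_B|y-x_i||\nabla g|u_i^{2^*}
 \leq C\mu_i\Bigl|\int_B\nabla g\,u_i^{2^*}\Bigr|
 +C\min\bigl\{[g]_{N-2,B}\,\mu_i^{N-2},\ [g]_{N+1,B}\,r\mu_i^N\bigr\},
\end{equation}
where $C$ does not depend on $g$ or $r$.

\begin{lemma}\label{lem:balance}
Let $x$ be a simple blow-up point and $B$ a small ball centered at $x$. Then
$\hh(x):=\lim\mu_i^{-n}u_i^{B^c}(x)$ is finite and independent of $B$, and
\begin{equation}\label{eq:balance}
 \int_B\nabla Q_i\,u_i^{2^*}=O(\mu_i^{N-2}),\qquad
 \mu_i^{2-N}\int_B(y-x_i)\cdot\nabla Q_i\,u_i^{2^*}\to-\omega Q(x)^{-n}\hh(x).
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If $[Q_i]_{N-2,B}\to0$, or if $[Q_i]_{N+1,B}$ is bounded, then
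$\hh(x)=0$.
\item[(b)] If $x'\ne x$ is a simple blow-up point with scale $\mu_i'$, then
$\mu_i'$ and $\mu_i$ are comparable, and
$\hh(x)\geq|x-x'|^{2-N}\lim(\mu_i'/\mu_i)^n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h_i=\mu_i^{-n}u_i^{B^c}$ is harmonic in $B$. Near $\partial B$ it
satisfies $0\leq h_i\leq C$ and $|\Delta h_i|\leq C\mu_i^2$. It therefore converges
in $C^1(\overline B)$. Changing $B$ changes $h_i$ by $O(\mu_i^2)$. By
\eqref{eq:profile} and dominated convergence,
\begin{equation}\label{eq:dirac}
 \frac N\omega\mu_i^{-n}1_BQ_iu_i^p\rightharpoonup Q(x)^{-n}\delta_x.
\end{equation}
The boundary term in \eqref{eq:poh} is $O(\mu_i^N)$, so \eqref{eq:balance}
follows. Part (a) is a consequence of \eqref{eq:moment} and \eqref{eq:balance}.

For (b), use $u_i^{B^c}\geq u_i^{B'}$ with $B'$ a small ball about $x'$. By
\eqref{eq:dirac} at $x'$ and $Q\leq1$, this gives the lower bound for $\hh(x)$.
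In particular $\mu_i'/\mu_i$ is bounded, and by symmetry so is its reciprocal.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $x_i\to x$ be critical points of $u_i$ with $u_i\leq C|y-x_i|^{-n}$ in
$B_{2r}(x_i)$, for a fixed $r>0$. If $u_i(x_i)$ is bounded, then $u_i$ is bounded
near $x$. If $u_i(x_i)\to\infty$, then $x$ is a simple blow-up point.
\end{lemma}

\begin{proof}
We may take $x_i=0$. Harnack's inequality on annuli and superharmonicity give
\[
 \max_{|y|=s}u_i\leq C\min_{|y|=s}u_i\leq Cu_i(0)\qquad(0<s\leq r).
\]
This proves the first assertion. Suppose that $\mu_i=u_i(0)^{-1/n}\to0$. Then the
convergence in \eqref{eq:profile} holds. Let $\bar u_i(s)$ be the mean of $u_i$
over $\{|y|=s\}$, and let $w(t)=e^{nt}\bar u_i(e^t)$. Then
\[
 w''\geq n^2w-C_1w^p\qquad(t\leq\log r).
\]
Fix $R$ large and put $t_0=\log(R\mu_i)$. For large $i$ we have $w'(t_0)<0$,
$w(t_0)\leq1$ and $C_1w(t_0)^{p-1}\leq n^2/2$. Let $\log r_i$ be the first zero of
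$w'$ in $(t_0,\log r)$, and let $r_i=r$ if there is none. Then
$r_i/\mu_i\to\infty$. For $t_0\leq\tau\leq t\leq\log r_i$, multiply the
differential inequality by $-w'$ and integrate over $[\tau,t]$ to get
\[
 w'(\tau)^2\geq\bigl(n^2-C_1w(\tau)^{p-1}\bigr)\bigl(w(\tau)^2-w(t)^2\bigr).
\]
Consequently
\[
 n(t-t_0)\leq\int_{w(t)}^{w(t_0)}\frac{1+Cs^{p-1}}{\sqrt{s^2-w(t)^2}}\dd s
 \leq\log\frac1{w(t)}+C.
\]
Together with the Harnack bound, this yields $u_i\leq CU_{(0,\mu_i)}$ in
$B_{r_i}$.

It remains to exclude $r_i\to0$. In that case $0$ is a simple blow-up point of
$\tilde u_i=r_i^nu_i(r_i\,\cdot)$, with scale $\tilde\mu_i=\mu_i/r_i$. For this
sequence $\hh(0)=0$, by Lemma~\ref{lem:balance}(a). On the other hand,
$\tilde u_i\leq C|z|^{-n}$ in $B_{r/r_i}$. By Harnack's inequality,
$\tilde\mu_i^{-n}\tilde u_i$ converges in $C^1_{\rm loc}(\R^N\setminus\{0\})$ to a
positive harmonic function, which has the form $a|z|^{2-N}+b$. By
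\eqref{eq:dirac}, $a>0$ and $b=\hh(0)$. The equation $w'(\log r_i)=0$ gives
$b=a$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:local}
There is a locally finite set $S$ of simple blow-up points such that $u_i$ is
locally bounded in $\R^N\setminus S$. If $S\neq\varnothing$ and $\mu_i$ is the
scale at one of its points, then $u_i=O(\mu_i^n)$ locally in $\R^N\setminus S$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by Harnack's inequality. Call $x$ a
\emph{peak} of $u_i$ if it is a critical point, and the only one at distance less
than $u_i(x)^{-1/n}$ from $x$. This notion is invariant under rescaling. Let
$Z_i$ be the set of peaks. We claim that
\begin{equation}\label{eq:peaks}
 u_i(y)\leq C\min\{1,\dist(y,Z_i)\}^{-n}.
\end{equation}
Otherwise there are $y_i$ such that $s_i=\min\{1,\dist(y_i,Z_i)\}$ satisfies
$s_i^nu_i(y_i)\to\infty$. Let $y_i'$ maximize $(s_i-|y-y_i|)^nu_i(y)$ in
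$B_{s_i}(y_i)$, and put $s_i'=s_i-|y_i'-y_i|$. Then $u_i\leq2^nu_i(y_i')$ in
$B_{s_i'/2}(y_i')$, and $s_i'u_i(y_i')^{1/n}\to\infty$. Rescaled about $y_i'$ by
$u_i(y_i')^{-1/n}$, the solutions converge in $C^2_{\rm loc}$ to a multiple of some
$U_\xi$. This limit has exactly one critical point, which is non-degenerate.
Hence $B_{s_i}(y_i)$ contains a peak, contrary to the definition of $s_i$.

Let $\delta_i\in(0,\infty]$ be the infimum of the distances between distinct
peaks. It is positive because $u_i$ is bounded. If $\delta_i\geq c$, the lemma
follows from \eqref{eq:peaks}, Lemma~\ref{lem:isolated} and a diagonal argument.

Suppose that $\delta_i\to0$. Choose two peaks at distance at most $2\delta_i$,
and rescale by $\delta_i$ about one of them. The case just proved applies to the
rescaled sequence and gives a set $\tilde S$. The two peaks converge to distinct
points, and the rescaled solutions are at least $2^{-n}$ at them. If
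$\tilde S=\varnothing$, the limit is a multiple of some $U_\xi$ with two critical
points, which is impossible. If $\tilde S\neq\varnothing$, the rescaled solutions
tend to zero locally uniformly outside $\tilde S$, so both points belong to
$\tilde S$. Then parts (a) and (b) of Lemma~\ref{lem:balance} contradict each
other.
\end{proof}

\begin{proposition}\label{prop:alternative}
Suppose in addition that each $Q_i$ is constant outside a fixed ball. Then one of
the following holds.
\begin{enumerate}
\item[(I)] The sequence $u_i$ converges in $\X$ to an element of $\X_+$.
\item[(II)] The functions $u_i/u_i(0)$ converge to $1$ locally uniformly.
\item[(III)] The set $S=\{x^1,\dots,x^J\}$ is finite and nonempty. For small
disjoint balls $B^j$ centered at $x^j$,
\begin{equation}\label{eq:decomp}
 u_i=\sum_{j=1}^Ju_i^{B^j}+O(\mu_i^{n+2})\quad\text{in }C^1_{\rm loc}(\R^N).
\end{equation}
\end{enumerate}
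In particular, if $S=\{x\}$, then
\begin{equation}\label{eq:tail}
 \mu_i^{-N}u_i^{2^*}\to Q(x)^{-N}|y-x|^{-2N}
 \quad\text{locally uniformly in }\R^N\setminus\{x\}.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $S=\varnothing$. If $u_i(0)\to0$, Harnack's inequality and Liouville's
theorem give (II). Otherwise $u_i$ converges locally to a positive function. In a
fixed ball about $0$, the Kelvin transforms $|y|^{2-N}u_i(y/|y|^2)$ solve equations
with constant coefficients. They are bounded below there by the maximum
principle, and hence bounded above near $0$ by (F2). Elliptic estimates give (I).

Suppose that $S\ne\varnothing$. By Lemma~\ref{lem:balance}, a point of $S$ near
which the $Q_i$ are constant is the only point of $S$. Thus $S$ is finite. Take
any $R$ so large that $B_R$ contains the balls $B^j$ and all $\supp\nabla Q_i$.
For $h=u_i^{B_{2R}^c}$ we compute
\[
 y\cdot\nabla h+nh=\frac{Nn}\omega\int_{|z|>2R}
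 \frac{|z|^2-|y|^2}{|y-z|^N}\,Q_iu_i^p\dd z.
\]
This is nonnegative in $B_{2R}$ and at least $ch(0)$ in $B_R$. Apply
\eqref{eq:poh} on $B_{2R}$ with $Y=y$. Its left side vanishes by \eqref{eq:kw},
so $\mu_i^nh(0)\leq C\mu_i^N$. Hence
$\|h\|_{C^1(B_R)}\leq Ch(0)\leq C\mu_i^{n+2}$. Since $u_i^p=O(\mu_i^{n+2})$ on
$B_{2R}\setminus\bigcup_jB^j$, we obtain \eqref{eq:decomp}. Finally,
\eqref{eq:tail} follows from \eqref{eq:dirac}.
\end{proof}

We now consider blow-up points on $M$. Write $z^\perp$ for the component of $z$
normal to $M$ at the point under consideration. Since
$\int_0^\infty s^{2N-3}(1+s^2)^{-N}\dd s=\frac1{2(N-1)}$, the constant
\eqref{eq:kappa} satisfies
\begin{equation}\label{eq:kappa2}
 \omega\kappa=n\int_{\R^N}|z^\perp|^{N-2}U^{2^*}\dd z.
\end{equation}

\begin{lemma}\label{lem:onM}
Let $x\in M$ be a simple blow-up point. Suppose that $Q_i=1-f_{\psi_i}$ near $x$,
where the $\psi_i$ satisfy \eqref{eq:psi} with a fixed $A_0$. Put
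$e_i=(x_i-\pi(x_i))/\mu_i$.
\begin{enumerate}
\item[(a)] If $\psi_i(t)\leq nc_it^{N-3}$ and $c_i\to\bar c$, then
$\hh(x)\leq\kappa\bar c$.
\item[(b)] If $\psi_i(t)\geq ct^{N-3}$, then $e_i\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a small ball about $x$. On $B_i'=(B-x_i)/\mu_i$ put
$V_i(z)=\mu_i^{3-N}\nabla f_{\psi_i}(x_i+\mu_iz)$. By Lemma~\ref{lem:flat} and
\eqref{eq:balance},
\begin{equation}\label{eq:Vi}
 |V_i|\leq C(1+|z|)^{N-3},\qquad
 \int_{B_i'}V_iv_i^{2^*}=O(\mu_i),\qquad
 \int_{B_i'}z\cdot V_i\,v_i^{2^*}\to\omega\hh(x).
\end{equation}
Dominated convergence applies to both integrals.

Suppose that $|e_i|\to\infty$. Since $|D^2f_{\psi_i}|\leq C|\nabla f_{\psi_i}|/d$
near $M$, the fields $V_i$ converge locally to a constant. By \eqref{eq:Vi} this
constant is zero, and $\hh(x)=0$. This case cannot occur in (b), where
$|V_i(0)|\geq c|e_i|^{N-3}\geq c$.

Suppose that $e_i\to e$. By \eqref{eq:psi}, $\mu_i^{3-N}\psi_i(\mu_it)$ converges
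locally uniformly on $(0,\infty)$ to some $\Psi\geq0$. Thus
$V_i(z-e)\to\Psi(|z^\perp|)z^\perp/|z^\perp|$ whenever $z^\perp\neq0$. As $e$ is a
normal vector, \eqref{eq:Vi} gives
\[
 \int\frac{\Psi(|z^\perp|)}{|z^\perp|}\,(z\cdot e)\,U(z-e)^{2^*}\dd z=0.
\]
We have $U(z-e)>U(-z-e)$ when $z\cdot e>0$. Pairing $z$ with $-z$ shows that
$e=0$ or $\Psi\equiv0$, which proves (b). In both cases
$\omega\hh(x)=\int|z^\perp|\Psi(|z^\perp|)U^{2^*}$, and (a) follows from
\eqref{eq:kappa2}.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:compact}}

For $F\in C_c^\infty(\R^N)$ and $\xi=(x,\mu)\in\R^{N+1}_+$, let
\[
 \Phi_F(\xi)=\int FU_\xi^{2^*}\dd y=\int F(x+\mu z)U^{2^*}\dd z.
\]
Differentiating the second expression, we see that $\xi$ is a critical point of
$\Phi_F$ exactly when
\begin{equation}\label{eq:crit}
 \int(y-b)\cdot\nabla F\,U_\xi^{2^*}=0\qquad\text{for all }b\in\R^N.
\end{equation}
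If $F\leq0$, $F\not\equiv0$ and $x\notin\supp F$, integration by parts gives
\begin{equation}\label{eq:signs}
 \int y\cdot\nabla F=-N\int F>0,\qquad
 \int\frac{(y-x)\cdot\nabla F}{|y-x|^{2N}}\dd y=N\int\frac{F}{|y-x|^{2N}}\dd y<0.
\end{equation}
We first construct the wells.

\begin{lemma}\label{lem:wells}
For every $k\geq0$ and every ball there is a smooth function $F\leq0$,
$F\not\equiv0$, supported in that ball, with $[F]_{N+1}<\infty$ and the following
properties.
\begin{enumerate}
\item[(a)] The support of $F$ is a union of disjoint closed balls
$D_0,\dots,D_k$. If $b_j$ is the center of $D_j$, then $(y-b_j)\cdot\nabla F\geq0$
on $D_j$, and
\[
 0<\int\frac{(y-b_j)\cdot\nabla F}{|y-x|^{2N}}\dd y\leq\infty
 \qquad\text{for all }x\in D_j.
\]
\item[(b)] The function $\Phi_F$ has exactly $k$ critical points, all
non-degenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
The properties are invariant under translations and dilations, so the position
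of the support is irrelevant. Let $\vartheta\in C^\infty(\R)$ be positive on
$(\frac12,1)$ and zero elsewhere, and set
\[
 G(y)=-\int_{|y|}^\infty\vartheta(t)^N\dd t.
\]
Then $\supp G=\overline B_1$, $[G]_{N+1}<\infty$, and $y\cdot\nabla G\geq0$ is not
identically zero. By \eqref{eq:crit}, $F=G$ works for $k=0$.

Suppose that $F$ works for $k$. Translate it so that $0\notin\supp F$, and put
$G_\sigma=G(\cdot/\sigma)$ and $F_\sigma=F+G_\sigma$. We show that $F_\sigma$ works
for $k+1$ when $\sigma$ is small.

By Fatou's lemma, the integral in (a) is lower semicontinuous on $D_j$, so it has
a positive lower bound there. Adding $G_\sigma$ changes it by $O(\sigma^{N-1})$.
For $x$ in the new ball $\overline B_\sigma$, the contribution of $G_\sigma$ is at
least $c\sigma^{-N}$, and that of $F$ is bounded. This proves (a).

Let $\xi=(x,\mu)$ be critical points of $\Phi_{F_\sigma}$ along a sequence
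$\sigma\to0$. If $|\xi|\to\infty$, then $U_\xi/U_\xi(0)\to1$ locally uniformly,
and \eqref{eq:crit} contradicts \eqref{eq:signs}. If $\xi\to(\bar x,0)$ with
$\bar x\neq0$, then $\mu^{-N}U_\xi^{2^*}\to|y-\bar x|^{-2N}$ away from $\bar x$,
and the contribution of $G_\sigma$ to \eqref{eq:crit} is $o(\mu^N)$. This
contradicts \eqref{eq:signs} if $\bar x\notin\supp F$. If $\bar x\in D_j$, it
contradicts (a), by Fatou's lemma. Next, $\Phi_{F_\sigma}\to\Phi_F$ in
$C^2_{\rm loc}(\R^{N+1}_+)$. So there is exactly one critical point near each of
the $k$ critical points of $\Phi_F$, it is non-degenerate, and no other interior
limit is possible.

It remains to consider $\xi\to0$. Put $A=-\int F|y|^{-2N}>0$ and $A'=-\int G>0$.
From \eqref{eq:crit} with $b=0$ and \eqref{eq:signs},
\[
 \int\frac{y\cdot\nabla G_\sigma}{(\mu^2+|y-x|^2)^N}\dd y\to NA.
\]
The integral is at least $c\sigma^N(|\xi|+\sigma)^{-2N}$, so
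$|\xi|\geq c\sqrt\sigma$. It is then at most $C\sigma^N|\xi|^{-2N}$, so
$|\xi|\leq C\sqrt\sigma$. For $\zeta=(z,t)$ we have
$\sigma^{-N/2}\Phi_{F_\sigma}(\sqrt\sigma\,\zeta)=-t^NP_\sigma(\zeta)$, where
\[
 P_\sigma(\zeta)=-\int\frac{F(y)\dd y}{(\sigma t^2+|y-\sqrt\sigma z|^2)^N}
 -\int\frac{G(y)\dd y}{(t^2+|\sqrt\sigma y-z|^2)^N}
 \longrightarrow A+A'|\zeta|^{-2N}
\]
in $C^2_{\rm loc}(\R^{N+1}\setminus\{0\})$. At a critical point
$\nabla_zP_\sigma=0$. Since $c\leq|\zeta|\leq C$, this forces $z\to0$, and so $t$
stays away from zero. The limit function $t^N(A+A'|\zeta|^{-2N})$ has exactly one
critical point in $\R^{N+1}_+$, given by $z=0$ and $t^{2N}=A'/A$. Its Hessian
there is block diagonal, negative definite in $z$ and positive in $t$. Hence
$\Phi_{F_\sigma}$ has exactly one further critical point, and it is
non-degenerate.
\end{proof}

The next lemma is the reduction of \cite{CY,AAP}, in a form that includes
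uniqueness.

\begin{lemma}\label{lem:reduction}
Suppose that $\frac12\leq Q_\varepsilon\leq1$ and
$(Q_\varepsilon-1)/\varepsilon\to F$ in $L^\infty$. Let $\xi_0$ be a non-degenerate
critical point of $\Phi_F$. There is a neighborhood of $U_{\xi_0}$ in $\X$ which,
for all small $\varepsilon>0$, contains exactly one solution of \eqref{eq:Q} with
$Q=Q_\varepsilon$. This solution is non-degenerate and tends to $U_{\xi_0}$.
\end{lemma}

\begin{proof}
Let $Z_j=\partial_{\xi_j}U_\xi|_{\xi=\xi_0}$, and let $\X'$ be the range of
$D_uT(U_{\xi_0},1)$. By (F3), $\X=\operatorname{span}\{Z_j\}\oplus\X'$. Thus
$(\xi,w)\mapsto U_\xi+w$, with $w\in\X'$, parametrizes a neighborhood of
$U_{\xi_0}$. By the implicit function theorem, the equation
\begin{equation}\label{eq:reduced}
 T(U_\xi+w,Q)=\sum_j\lambda_jZ_j
\end{equation}
has a unique small solution $(w,\lambda)(\xi,Q)$ for $(\xi,Q)$ near $(\xi_0,1)$.
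It is smooth and vanishes when $Q=1$. Differentiate \eqref{eq:reduced} at $Q=1$
in the direction $F$, and use \eqref{eq:pairing}. For each $q$ we get
\[
 \sum_jD_Q\lambda_j(\xi,1)[F]\int U_\xi^{p-1}Z_j\,\partial_{\xi_q}U_\xi
 =-\frac1{2^*p}\,\partial_{\xi_q}\Phi_F(\xi).
\]
The matrix of integrals is invertible near $\xi_0$. Hence
$\varepsilon^{-1}\lambda(\cdot,Q_\varepsilon)$ converges in $C^1$ near $\xi_0$ to
$\nabla\Phi_F$ multiplied by an invertible matrix. It therefore has exactly one
zero near $\xi_0$. This zero tends to $\xi_0$, and $D_\xi\lambda$ is invertible at
it. The zeros of $\lambda$ correspond to the solutions near $U_{\xi_0}$.

Let $(\dot\xi,\dot w)$ represent an element of $\ker D_uT$ at this solution.
Uniqueness for the linearization of \eqref{eq:reduced} gives
$\dot w=D_\xi w[\dot\xi]$ and $D_\xi\lambda[\dot\xi]=0$. So $\dot\xi=0$ and
$\dot w=0$.
\end{proof}

We now define $f_\varepsilon$ for each of the two theorems.

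\medskip
\noindent\emph{The manifold $M$.} Fix $\chi\in C^\infty(0,\infty)$ with
$0<\chi\leq1$, $\chi=1$ on $(0,1]$, and $\chi(t)=t^{1/2-m}$ for $t\geq2$. Set
\[
 \rho=e^{-1/\varepsilon},\qquad
 \psi_\varepsilon(t)=\frac{mc_0}2t^{m-1}\chi(t/\rho),\qquad
 f_\varepsilon=f_{\psi_\varepsilon}.
\]
Then \eqref{eq:psi} holds uniformly in $\varepsilon$, the zero set of
$f_\varepsilon$ is $M$, and $f_\varepsilon=\frac{c_0}2d^m$ near $M$. Moreover,
\begin{equation}\label{eq:psib}
 \psi_\varepsilon(t)\leq C\rho^{m-b}t^{b-1}\qquad\text{for }\tfrac12\leq b\leq m.
\end{equation}
Every positive power of $\rho$ is $o(\varepsilon)$. Taking $b=\frac12$ and using
\eqref{eq:fpsi}, we get
\begin{equation}\label{eq:small}
 \|f_\varepsilon\|_{L^\infty}+\|\nabla f_\varepsilon\|_{L^1}=o(\varepsilon),\qquad
 [f_\varepsilon]_{N+1,B}=o(\varepsilon)
\end{equation}
for every ball $B$ with $\overline B\cap M=\varnothing$.

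\medskip
\noindent\emph{The compact set $E$.} Choose $q\in C^\infty(\R^N;[0,1])$ with zero
set $E$ and with $q=1$ outside a ball. By Sard's theorem, its critical values form
a compact null set. So there are disjoint compact intervals $I_j\subset(0,1)$ of
regular values, with nonempty interiors, which tend to $0$. Take smooth functions
$\vartheta_j\geq0$, $\vartheta_j\not\equiv0$, supported in $I_j$, and put
\[
 g_j(y)=\int_0^{q(y)}\vartheta_j(t)^N\dd t.
\]
Since $|\nabla q|$ is bounded below on $q^{-1}(I_j)$, we have $[g_j]_{N+1}<\infty$.
Choose $\lambda_j>0$ with $\lambda_j(\|g_j\|_{C^j}+[g_j]_{N+1})\leq2^{-j}$, and set
$f_\varepsilon=\varepsilon^2\sum_{j\geq1}\lambda_jg_j$. This function is smooth and
nonnegative, it is constant outside a ball, and its zero set is $E$. The gradients
of the $g_j$ have disjoint supports, so \eqref{eq:small} holds with $B=\R^N$.

\medskip
In both cases, take $F$ from Lemma~\ref{lem:wells}, supported in $\{d>2r_0\}$ or in
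the interior of $\{q=1\}$, respectively. Set
\[
 Q_\varepsilon=1+\varepsilon F-f_\varepsilon.
\]
For small $\varepsilon$ these functions satisfy \eqref{eq:hyp}, and they are
constant outside a fixed ball.

\begin{proposition}\label{prop:noblowup}
Let $\varepsilon_i\to0$, and let $u_i$ solve \eqref{eq:Q} with
$Q=Q_{\varepsilon_i}$. Then a subsequence converges in $\X$ to $U_\xi$, where $\xi$
is a critical point of $\Phi_F$.
\end{proposition}

\begin{proof}
Write $f_i=f_{\varepsilon_i}$. By \eqref{eq:kw},
\begin{equation}\label{eq:kw2}
 \int(y-a)\cdot\nabla F\,u_i^{2^*}
 =\varepsilon_i^{-1}\int(y-a)\cdot\nabla f_i\,u_i^{2^*}
 \qquad\text{for all }a\in\R^N.
\end{equation}
We apply Proposition~\ref{prop:alternative}. In case (I), the limit is some
$U_\xi$, and \eqref{eq:small} and \eqref{eq:kw2} give \eqref{eq:crit}. In case
(II), they give $\int y\cdot\nabla F=0$, contrary to \eqref{eq:signs}. It remains
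to exclude (III).

Suppose that $S$ has at least two points. By Lemma~\ref{lem:balance}, this is
impossible in the setting of Theorem~\ref{thm:compact}, and it forces $S\subset M$
in the setting of Theorem~\ref{thm:main}. At a point $x\in S$ with the smallest
scale, Lemma~\ref{lem:balance}(b) gives $\hh(x)\geq(\diam M)^{2-N}$. If $m=N-2$,
Lemma~\ref{lem:onM}(a) gives $\hh(x)\leq\kappa c_0$, contrary to
\eqref{eq:threshold}. If $m>N-2$, the same lemma and \eqref{eq:psib} with $b=N-2$
give $\hh(x)=0$, again a contradiction.

Hence $S=\{x\}$, and $w_i:=\mu_i^{-N}u_i^{2^*}\to|y-x|^{-2N}$ away from $x$. Divide
\eqref{eq:kw2} by $\mu_i^N$. If $x\in D_j$, take $a=b_j$. The right side tends to
zero by \eqref{eq:small}. The left side has a positive lower limit, by
Lemma~\ref{lem:wells}(a) and Fatou's lemma. Therefore $x\notin\supp F$.

For any $a_i\to x$, the left side now has a negative limit, by \eqref{eq:signs}.
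The part of the right side outside a small ball $B$ about $x$ tends to zero. To
reach a contradiction, it is enough to find $a_i\to x$ such that
\begin{equation}\label{eq:goal}
 \int_B(y-a_i)\cdot\nabla f_i\,w_i\geq-o(\varepsilon_i).
\end{equation}

\noindent\emph{Case 1: $[f_i]_{N+1,B}=o(\varepsilon_i)$.} This covers
Theorem~\ref{thm:compact}, and also Theorem~\ref{thm:main} when $x\notin M$.
Identity \eqref{eq:kw} with constant $Y$ gives
$\int_B\nabla f_i\,u_i^{2^*}=O(\varepsilon_i\mu_i^N)$. Thus \eqref{eq:moment} yields
\eqref{eq:goal} with $a_i=x_i$.

\smallskip
\noindent\emph{Case 2: $x\in M$.} Put $a_i=\pi(x_i)$, $s=|\pi(y)-a_i|$ and
$\delta=\mu_i+d(x_i)$. Since $\nabla d(y)$ is a unit normal to $M$ at $\pi(y)$,
\begin{equation}\label{eq:geom}
 (y-a_i)\cdot\nabla d=d+(\pi(y)-a_i)\cdot\nabla d\geq d-Cs^2.
\end{equation}
So the integrand in \eqref{eq:goal} can be negative only where $d\leq Cs^2$. On
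that set $s+d(x_i)\leq C|y-x_i|$, and hence $w_i\leq C(\delta+s)^{-2N}$. Let
$I^+$ and $I^-$ be the integrals of the positive and negative parts of the
integrand. We use \eqref{eq:psib} and integrate first over the normal discs of
radius $Cs^2$, then over $M$. This gives
\begin{equation}\label{eq:negative}
 I^-\leq C\rho^{m-b}\int_0^1\frac{s^{2b+2(N-l)}}{(\delta+s)^{2N}}\,s^{l-1}\dd s
 \qquad(\tfrac12\leq b\leq m).
\end{equation}
If $2m>l$, choose $b\in(l/2,m)$. The integral is then at most
$\int_0^1s^{2b-l-1}\dd s<\infty$, so $I^-=o(\varepsilon_i)$.

Since $m\geq N-2$ and $l\leq N-1$, the only remaining case is $N=3$, $m=1$, $l=2$.
Here \eqref{eq:negative} with $b=\frac12$ gives $I^-\leq C\sqrt\rho\,\delta^{-1}$.
The set $B_\delta(a_i)\cap\{d\geq\delta/2\}$ has measure at least $c\delta^3$. On
it we have $\psi_{\varepsilon_i}(d)\geq c\sqrt\rho$, while
$(y-a_i)\cdot\nabla d\geq\delta/4$ by \eqref{eq:geom} and $w_i\geq c\delta^{-6}$ by
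\eqref{eq:profile}. Thus $I^+\geq c\sqrt\rho\,\delta^{-2}$. As $\delta\to0$, we get
$I^+\geq I^-$ for large $i$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:compact}]
Take $K=2Q_\varepsilon$ with $\varepsilon$ small. By construction, $K$ has the
stated maximum set, regularity, local form and closeness to $2$.
Lemma~\ref{lem:reduction} gives one non-degenerate solution for each of the $k$
critical points of $\Phi_F$, and these solutions are distinct. If further solutions
existed along a sequence $\varepsilon_i\to0$, Proposition~\ref{prop:noblowup} would
place them in the neighborhoods of Lemma~\ref{lem:reduction}, contrary to
uniqueness. For $k=0$, the proposition shows directly that there is no solution.
\end{proof}

For $M=\{|y|=1\}$ and $k=0$, the choice $F(y)=G(2y)$ makes $K$ radial, as stated in
Remark~\ref{rem:radial}.

\section{Proof of Theorem~\ref{thm:large}}

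In this section $m=N-2=2n$ and $c_0>0$ is arbitrary. For a number $\Lambda>0$, to be
fixed in Lemma~\ref{lem:second}, let $f=f_\psi$ with
$\psi(t)=nc_0t^{m-1}+(m+1)\Lambda t^m$. Thus
\[
 f=\frac{c_0}2d^m+\Lambda d^{m+1}\quad\text{near }M.
\]
Given $\Lambda$, we take $r_0$ so small that $f\leq\frac14$. Fix a ball $\Omega$
with $\overline\Omega\subset\{0<d<r_0\}$, and let $\mathcal C$ be the closure of
$C_c^\infty(\Omega)$ in $C^2(\R^N)$. We consider the coefficients
\begin{equation}\label{eq:family}
 Q=1-f+g,\qquad g\in\mathcal C,\qquad\|g\|_{C^2}<\tau.
\end{equation}
Here $\tau$ is so small that $|\nabla Q|\geq c$ and $1-\max f+c\leq Q\leq1-c$ on
$\Omega$. These coefficients satisfy \eqref{eq:hyp}, and $[Q]_{N+1,B}$ is uniformly
bounded when $\overline B\cap M=\varnothing$. Below, $u_i$ denotes a sequence of
solutions with coefficients $Q_i$ of this form.

We need one more term in \eqref{eq:balance}.

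\begin{lemma}\label{lem:second}
There are $\Lambda>0$ and $\gamma>0$, depending only on $N$, $l$ and $c_0$, with
the following property. Let $x\in M$ be a simple blow-up point and $B$ a small ball
about $x$. Put $a_i=\pi(x_i)$ and $t_i=\frac N\omega\int_BQ_iu_i^p$. Then
\begin{equation}\label{eq:second}
 -\int_B(y-a_i)\cdot\nabla Q_i\,u_i^{2^*}
 =\omega t_i^2\bigl(\kappa c_0+\gamma\mu_i+o(\mu_i)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda>0$ be arbitrary for the moment. We drop the index $i$, except in $x_i$,
and put $B'=(B-x_i)/\mu$. The symbol $\perp$ refers to the normal space at $a$. By
Lemma~\ref{lem:onM}(b), $e=(x_i-a)/\mu\to0$.

\smallskip
\noindent\emph{Step 1: comparison with $U$.} The function $w=v-U$ satisfies
$w(0)=0$, $\nabla w(0)=0$, and
\[
 |\Delta w|\leq C(1+|z|)^{-4}(|w|+\mu^m)\ \text{ in }B',\qquad
 |w|\leq C\mu^m\ \text{ on }\partial B'.
\]
Green's representation gives
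$|w(z)|\leq C\mu^m+C\|w\|_{L^\infty(B')}(1+|z|)^{-1}$. If
$\|w\|_{L^\infty(B')}/\mu^m\to\infty$, then $w/\|w\|_{L^\infty(B')}$ converges to a
nonzero bounded solution of the linearized equation that vanishes at $0$ together
with its gradient. This contradicts (F3). Hence $|w|\leq C\mu^m$ in $B'$, and
\[
 |Q(x_i+\mu z)v^p-U^p|+(1+|z|)^m|v^{2^*}-U^{2^*}|\leq C\mu^m(1+|z|)^{-4}.
\]
The integral of the right side over $B'$ is $o(\mu)$ if $N\geq4$, and $O(\mu)$ if
$N=3$. Put $P(\zeta)=\mu^{-m}f(a+\mu\zeta)$. We claim that
\begin{equation}\label{eq:alphas}
 \begin{gathered}
 \mu^{-n}t=1+\alpha_1\mu+o(\mu),\\
 \int_{B'}(z+e)\cdot\nabla P(z+e)\,(v^{2^*}-U^{2^*})\dd z=\alpha_2\mu+o(\mu),
 \end{gathered}
\end{equation}
where $\alpha_1,\alpha_2$ depend only on $N,l,c_0$. For $N\geq4$ this holds with
$\alpha_1=\alpha_2=0$, since $\int_{\R^N\setminus B'}U^p=O(\mu^2)$. For $N=3$, the
functions $w/\mu$ converge locally to a bounded solution of
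\[
 -\Delta w_0=15U^4w_0-\tfrac32c_0|z^\perp|U^5,\qquad w_0(0)=0,\quad\nabla w_0(0)=0.
\]
By (F3) this problem has at most one bounded solution, and it does not involve
$\Lambda$. Dominated convergence gives \eqref{eq:alphas}.

\smallskip
\noindent\emph{Step 2: expansion of $P$.} We have
$\bigl|d(a+\mu\zeta)-\mu|\zeta^\perp|\bigr|\leq C\mu^2|\zeta|^2$. Since $d^2$ is
smooth near $M$, its Taylor expansion at $a$ consists of
$\mu^2|\zeta^\perp|^2$, a cubic term, and terms of order at least four. Therefore
\begin{equation}\label{eq:P}
 P(\zeta)=\frac{c_0}2|\zeta^\perp|^m+\mu R(\zeta),\qquad
 |R(\zeta)|\leq C|\zeta|^{m+1},
\end{equation}
and $R$ converges a.e.\ to the sum of $\Lambda|\zeta^\perp|^{m+1}$ and an odd
function of $\zeta$. Note that $m+1<N$.

\smallskip
\noindent\emph{Step 3: $e=O(\mu)$.} For normal vectors $e$, put
$\mathcal A(e)=\int|\zeta^\perp|^mU(\zeta-e)^{2^*}\dd\zeta$. This function is smooth
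and radial. The distributional Laplacian of $|\zeta^\perp|^m$ is a nonzero positive
measure, so $D^2\mathcal A(0)$ is a positive multiple of the identity. By
\eqref{eq:Vi} and Step~1, $\int_{B'}\nabla P(z+e)U^{2^*}\dd z=O(\mu)$. We integrate
by parts, with a boundary term $O(\mu^3)$, and insert \eqref{eq:P}. This gives
$\nabla\mathcal A(e)=O(\mu)$. Hence $e=O(\mu)$ and
$\mathcal A(e)=\mathcal A(0)+O(\mu^2)$.

\smallskip
\noindent\emph{Step 4: conclusion.} Another integration by parts, \eqref{eq:P} and
dominated convergence give
\begin{align*}
 \int_{B'}(z+e)\cdot\nabla P(z+e)\,U^{2^*}\dd z
 &=-\int_{B'+e}P(\zeta)\operatorname{div}\bigl(\zeta U(\zeta-e)^{2^*}\bigr)\dd\zeta
 +O(\mu^2)\\
 &=nc_0\mathcal A(e)+\mu(m+1)\Lambda\int|\zeta^\perp|^{m+1}U^{2^*}\dd\zeta+o(\mu).
\end{align*}
The odd part of the limit of $R$ contributes nothing. By \eqref{eq:kappa2},
$nc_0\mathcal A(0)=\omega\kappa c_0$. Combining this with \eqref{eq:alphas}, we
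obtain \eqref{eq:second} with
\[
 \gamma=\frac{(m+1)\Lambda}\omega\int|\zeta^\perp|^{m+1}U^{2^*}\dd\zeta
 +\frac{\alpha_2}\omega-2\alpha_1\kappa c_0.
\]
We fix $\Lambda$ so large that $\gamma>0$.
\end{proof}

For $J\geq2$, let $\mathcal M_J$ be the manifold of pairs $(t,a)$, where
$t\in(0,\infty)^J$ has $|t|=1$ and $a_1,\dots,a_J$ are distinct points of $M$.
Define
\[
 W_J(t,a)=\sum_{j\neq q}t_jt_q|a_j-a_q|^{2-N}\qquad\text{on }\mathcal M_J.
\]
By Sard's theorem, for almost every $c_0$ the number $\kappa c_0$ is not a critical
value of any $W_J$.

\begin{proposition}\label{prop:compact}
Suppose that $M$ is real analytic, or that $\kappa c_0$ is not a critical value of
any $W_J$. Then every sequence of solutions with coefficients of the form
\eqref{eq:family} has a subsequence converging in $\X$ to an element of $\X_+$.
\end{proposition}

\begin{proof}
We may assume that the perturbations $g_i$ converge in $C^1$. The limit coefficient
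$Q$ is nonconstant and equals its minimum on $\{d\geq2r_0\}$. Thus
$\int y\cdot\nabla Q=-N\int(Q-\min Q)<0$, and \eqref{eq:kw} excludes case (II) of
Proposition~\ref{prop:alternative}. Suppose that (III) holds.

We first show that $S\subset M$. If $x\in S\setminus M$, then $S=\{x\}$ by
Lemma~\ref{lem:balance}. For each small $r$, \eqref{eq:kw} and \eqref{eq:tail} give
$\int_{B_r(x)}\nabla Q_i\,u_i^{2^*}=O(\mu_i^N)$. Hence $\nabla Q(x)=0$, so
$d(x)\geq2r_0$ and $Q-\min Q=O(|y-x|^{N+1})$. Now use \eqref{eq:kw} with $Y=y-x_i$,
together with \eqref{eq:moment} and \eqref{eq:tail}, and let $i\to\infty$. We obtain
\[
 \int_{|y-x|>r}\frac{(y-x)\cdot\nabla Q}{|y-x|^{2N}}\dd y=O(r).
\]
Integrating by parts and letting $r\to0$ gives $\int(Q-\min Q)|y-x|^{-2N}=0$, which
is false.

So $S=\{x^1,\dots,x^J\}\subset M$. We drop the index $i$ and write $\mu_j,a_j,t_j$
for the quantities of Lemma~\ref{lem:second} at $x^j$. The $\mu_j$ are comparable
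to $\mu:=\mu_1$, and the $t_j$ are comparable to $\mu^n$. By \eqref{eq:profile},
Lemma~\ref{lem:onM}(b) and dominated convergence,
\[
 \int_{B^j}(y-a_j)Qu^p=o(\mu^{n+1}),\qquad
 \int_{B^j}|y-a_j|^2Qu^p=o(\mu^{n+1}).
\]
Taylor expansion of the kernel and \eqref{eq:decomp} then give, in
$C^1(\overline{B^j})$,
\[
 u^{(B^j)^c}=H_j+o(\mu^{n+1}),\qquad H_j(y)=\sum_{q\neq j}t_q|y-a_q|^{2-N}.
\]
Let $Y$ be as in Lemma~\ref{lem:poh}, with bounded coefficients. Inserting these
estimates in \eqref{eq:poh}, we get
\begin{equation}\label{eq:force}
 \int_{B^j}(Y\cdot\nabla Q)u^{2^*}
 =-\omega t_j\Bigl(\lambda H_j(a_j)+\frac1nY(a_j)\cdot\nabla H_j(a_j)\Bigr)
 +o(\mu^{m+1}).
\end{equation}
For $Y=y-a_j$, this identity and Lemma~\ref{lem:second} yield
\begin{equation}\label{eq:dilation}
 H_j(a_j)=t_j\bigl(\kappa c_0+\gamma\mu_j+o(\mu)\bigr).
\end{equation}
In particular $J\geq2$.

Next let $\theta$ be a unit tangent vector to $M$ at $a_j$, and let $\mathrm{II}$ be
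the second fundamental form there. Choose a skew-symmetric matrix $A$, of bounded
norm, with $A\theta'=\mathrm{II}(\theta,\theta')$ for all tangent vectors $\theta'$.
Put $Y=\theta+A(y-a_j)$. At a point $y\in M$, the normal component of $Y(y)$ is
$O(|y-a_j|^2)$. By skew-symmetry, $Y(y)\cdot\nabla d(y)=Y(\pi(y))\cdot\nabla d(y)$.
Thus $|Y\cdot\nabla Q|\leq C|y-a_j|^{m+1}$ in $B^j$. Since $m+1<N$, the left side of
\eqref{eq:force} is $O(\mu^{m+1})$, and therefore
\begin{equation}\label{eq:tangent}
 \theta\cdot\nabla H_j(a_j)=O(\mu^{n+1}).
\end{equation}

The points $(t/|t|,a)$ converge in $\mathcal M_J$. At these points
$W_J=|t|^{-2}\sum_jt_jH_j(a_j)$, and \eqref{eq:dilation} and \eqref{eq:tangent} give
\[
 c\mu\leq W_J-\kappa c_0\leq C\mu,\qquad|\nabla_{\mathcal M_J}W_J|\leq C\mu.
\]
So the limit is a critical point of $W_J$ with value $\kappa c_0$. This is a
contradiction under the second hypothesis. If $M$ is real analytic, then so is
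$W_J$. The \L ojasiewicz gradient inequality \cite{Loj} provides $\alpha\in(0,1)$
such that
\[
 |W_J-\kappa c_0|^\alpha\leq C|\nabla_{\mathcal M_J}W_J|
\]
near the limit point. Then $\mu^\alpha\leq C\mu$, which is impossible as $\mu\to0$.
Hence case (I) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We use the perturbation argument of \cite{JP}. Let $c_0$ be as in
Proposition~\ref{prop:compact}, and consider the smooth map
\[
 (u,g)\mapsto T(u,1-f+g),\qquad u\in\X_+,\quad g\in\mathcal C,\quad\|g\|_{C^2}<\tau.
\]
Its differential is onto at every zero. Otherwise, by \eqref{eq:pairing}, there is
a nonzero $\phi\in\ker D_uT$ with $\int\dot g\,u^p\phi=0$ for all
$\dot g\in\mathcal C$. Then $\phi=0$ in $\Omega$, and unique continuation
\cite{Aronszajn} gives $\phi\equiv0$.

The spaces $\X$ and $\mathcal C$ are separable, and $D_uT$ is Fredholm of index
zero. Apply the Sard--Smale theorem \cite{Smale} to the projection $(u,g)\mapsto g$
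on the zero set. It shows that, for a dense set of $g$, all solutions are
non-degenerate. The set of all such $g$ is open by Proposition~\ref{prop:compact},
so it contains some $g\in C_c^\infty(\Omega)$. For this $g$ the solution set is
compact and discrete in $\X$, hence finite. The function $K=2(1-f+g)$ satisfies
\eqref{eq:maxset} and equals $2-c_0d^{N-2}-2\Lambda d^{N-1}$ near $M$, so it has all
the stated properties.
\end{proof}

\end{document}
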